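\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{tikz}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\newcommand{\In}{\mathsf{in}}

\title{Large flames in digraphs of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every rooted digraph has a large vertex-flame: a spanning subdigraph in which the ingoing edges of each vertex are covered by a path-system that is optimal in the original digraph in the Erd\H{o}s-Menger sense. This infinite version of a theorem of Lov\'asz was previously known for digraphs of size at most $\aleph_1$.
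\end{abstract}
\maketitle

\section{Introduction}

We begin with two theorems about disjoint paths in digraphs of any size. The first one extends the Cantor-Bernstein theorem. Paths are finite and directed, and an $A\to B$ path meets $A$ exactly in its first vertex and $B$ exactly in its last.

\begin{thm}[Pym, \cite{pym}]\label{thm: Pym}
If $\mathcal{P}_0$ and $\mathcal{P}_1$ are systems of disjoint $A\to B$ paths in a digraph, then some system of disjoint $A\to B$ paths covers both the first vertices of the paths in $\mathcal{P}_0$ and the last vertices of the paths in $\mathcal{P}_1$.
\end{thm}

Diestel and Thomassen \cite{diestelthomassen} studied the undirected version, and Jo\'o \cite{jooCB} derived that version from a Cantor-Bernstein theorem for matroids. The second theorem was conjectured by Erd\H{o}s:

\begin{thm}[Aharoni and Berger, \cite{aharoniberger}]\label{thm: AB}
For any vertex sets $A$ and $B$ in a digraph, there are a system $\mathcal{P}$ of disjoint $A\to B$ paths and a choice of one vertex from each path in $\mathcal{P}$ such that every $A\to B$ path contains a chosen vertex.
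\end{thm}

Together they show that the last vertices of any path-system are covered by a system that is optimal in the sense of Theorem \ref{thm: AB}; see \cite[Theorem 1.9]{jooCB} for a matroidal counterpart. Our subject is the problem of making such optimal choices for all targets at once, in a mutually consistent way.

Let $D$ be a digraph with a root $r$ that has no ingoing edges, and let $V:=V(D)-r$. We write $\In_D(v)$ for the set of ingoing edges of $v\in V$ and $\kappa_D(r,v)$ for the largest number of internally disjoint $r\to v$ paths. The finite case of the problem was solved by Lov\'asz:

\begin{thm}[Lov\'asz, \cite{lovasz}]\label{thm: Lovasz}
Every finite rooted digraph $D$ has a spanning subdigraph $L$ with $\left|\In_L(v)\right|=\kappa_L(r,v)=\kappa_D(r,v)$ for every $v\in V$.
\end{thm}

As with Menger's theorem, the appropriate infinite version is structural. A system of internally disjoint $r\to v$ paths is an \emph{Erd\H{o}s-Menger system of $D$} if one can choose an edge or an internal vertex from each of its paths so that every $r\to v$ path of $D$ contains a chosen element. A spanning subdigraph $L$ of $D$ is a \emph{vertex-flame} if for each $v\in V$ it contains a system of internally disjoint $r\to v$ paths covering $\In_L(v)$. It is a \emph{large vertex-flame} if these systems can be taken to be Erd\H{o}s-Menger systems of $D$.

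Jo\'o \cite{jooflame} proved that every countable rooted digraph has a large vertex-flame. Erde, Gollin and Jo\'o \cite{erdegollinjoo} showed that in a countable digraph every vertex-flame extends to a large one, generalising a finite result of Calvillo-Vives \cite{calvillo}. Gut and Jo\'o \cite{gutjoo} established the existence of large vertex-flames in digraphs of size $\aleph_1$ and left the general case open. We settle it:

\begin{restatable}{thm}{vertexflame}\label{thm: vertex}
Every rooted digraph has a large vertex-flame.
\end{restatable}

Theorem \ref{thm: Lovasz} can be proved by visiting the vertices one at a time. At $v$, pick a largest system of internally disjoint $r\to v$ paths and delete the ingoing edges of $v$ that it misses. Such a step turns out not to decrease any of the numbers $\kappa(r,w)$.

Infinitely many such steps can destroy even reachability. Consider the digraph with edges $rw$, $wv_n$ and $v_{n+1}v_n$ for $n<\omega$ (see Figure \ref{fig: limit}). At $v_n$ we may pick the single path $rwv_{n+1}v_n$ and delete $wv_n$. After $\omega$ steps no $v_n$ is reachable from $r$.

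\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.7,>=stealth]
\node (r) at (-1,0) {$r$};
\node (w) at (0,0) {$w$};
\foreach \i in {0,...,4} {
  \node (v\i) at (\i,1) {$v_{\i}$};
  \draw[->,dashed] (w) -- (v\i);
}
\node (d) at (5,1) {$\dots$};
\draw[->] (r) -- (w);
\draw[->] (v1) -- (v0);
\draw[->] (v2) -- (v1);
\draw[->] (v3) -- (v2);
\draw[->] (v4) -- (v3);
\draw[->] (d) -- (v4);
\end{tikzpicture}
\caption{Any finite set of dashed edges can be deleted, but not all of them.}
\label{fig: limit}
\end{figure}

The remedy in \cite{jooflame} is to protect each path-system from all later deletions. A preliminary step ensures that any finitely many ingoing edges of a vertex can be covered by internally disjoint paths, and Theorem \ref{thm: Pym} then accommodates the finitely many protected ones. In an uncountable recursion a vertex may have infinitely many protected edges when its turn comes, and this argument breaks down. For example, if the edges are $bu$ and $ra_n,\ a_nb,\ a_nu$ for $n<\omega$, then every finite subset of $\In(u)$ can be covered but $\In(u)$ itself cannot.

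Our proof rests on two new ideas. First, we treat the vertices in increasing order of their connectivity from $r$ and protect only the part of each path-system that lies behind a suitable cut. This part enters no vertex of higher connectivity, and the rest of the system can be recovered at the end. Second, suppose that $u$ has infinite connectivity $\theta$. Any obstruction to covering fewer than $\theta$ of its ingoing edges then lies among the vertices of lower connectivity, whose ingoing edges are already final. Hence all these obstructions can be removed in a single step.

The proof is most naturally given for edge-disjoint paths, where it yields a more general result. \emph{Edge-flames} and \emph{large edge-flames} are defined like their vertex counterparts, except that the paths need only be edge-disjoint and the chosen elements must be edges. Let $\lambda_D(u,v)$ be the largest number of edge-disjoint $u\to v$ paths, and for $u\in V$ let
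\[ \lambda(u):=\lambda_D(r,u),\qquad \mu(u):=\sup\{\lambda_D(u,v):\ v\in V-u\}. \]

\begin{restatable}{thm}{edgeflame}\label{thm: edge}
Let $F$ be an edge-flame in a rooted digraph $D$. Assume that $\mu(u)<\lambda(u)$ and $\left|\In_F(u)\right|<\lambda(u)$ for every $u\in V$ for which $\lambda(u)$ is infinite. Then $D$ has a large edge-flame containing $F$.
\end{restatable}

One may always take $F$ to be edgeless. The condition on $\mu$ holds, in particular, if every vertex has finite in-degree or finite out-degree. Splitting the vertices produces such a digraph, which is why Theorem \ref{thm: vertex} needs no assumption. We do not decide whether the two conditions in Theorem \ref{thm: edge} can be omitted.

Section \ref{sec: bubbles} develops the tools and Section \ref{sec: main} contains the proof of Theorem \ref{thm: edge}. In Section \ref{sec: appl} we deduce Theorem \ref{thm: vertex} and show that the same subdigraph also serves every set of targets:

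\begin{restatable}{thm}{targets}\label{thm: targets}
Every rooted digraph $D$ has a large vertex-flame $L$ with the following property. For every $T\subseteq V$ there are a system of $r\to T$ paths in $L$, disjoint apart from $r$, and a choice of one vertex other than $r$ from each of them such that every $r\to T$ path of $D$ contains a chosen vertex.
\end{restatable}

\section{Preliminaries}\label{sec: prelim}

We work in ZFC. Digraphs may have parallel edges but no loops; loops created by identifying vertices are discarded. Spanning subdigraphs are identified with their edge sets. For a vertex set $X$ of a digraph $H$, let $\In_H(X)$ be the set of edges with head in $X$ and tail outside $X$.

From now on a \emph{path-system} is a set of pairwise edge-disjoint paths, each having at least one edge. It is an \emph{$a\to b$ system} if all its paths run from $a$ to $b$. We write $E(\mathcal{P})$, $E^-(\mathcal{P})$ and $E^+(\mathcal{P})$ for the sets of all edges, first edges and last edges of the paths in $\mathcal{P}$. An edge set $C$ and a path-system $\mathcal{P}$ are \emph{orthogonal} if $C\subseteq E(\mathcal{P})$ and each path in $\mathcal{P}$ has exactly one edge in $C$. In a rooted digraph $H$, a set $I\subseteq\In_H(v)$ is \emph{linkable} if $I=E^+(\mathcal{P})$ for some $r\to v$ system $\mathcal{P}$ in $H$.

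We use Theorems \ref{thm: Pym} and \ref{thm: AB} through their standard edge versions.

\begin{lem}\label{lem: edge versions}
Let $a\neq b$ be vertices of a digraph $H$.
\begin{enumerate}[label=(\roman*)]
\item\label{item: Pym} For any $a\to b$ systems $\mathcal{P}_0$ and $\mathcal{P}_1$, there is an $a\to b$ system $\mathcal{P}$ with $E^-(\mathcal{P})\supseteq E^-(\mathcal{P}_0)$ and $E^+(\mathcal{P})\supseteq E^+(\mathcal{P}_1)$.
\item\label{item: AB} There is a vertex set $X$ containing $b$ but not $a$ such that $\In_H(X)$ is orthogonal to some $a\to b$ system.
\end{enumerate}
\end{lem}

\begin{proof}
Discard the edges entering $a$ or leaving $b$ and form the line digraph of what remains. Let $A$ consist of the edges leaving $a$ and $B$ of those entering $b$. Every $a\to b$ path of $H$ gives an $A\to B$ path of the line digraph. Conversely, an $A\to B$ path gives an $a\to b$ trail, which can be shortened to a path with the same first and last edge. Thus \ref{item: Pym} follows from Theorem \ref{thm: Pym}.

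Theorem \ref{thm: AB} provides edge-disjoint $a\to b$ trails and a set $C$, consisting of one edge from each, that meets every $a\to b$ path. The shortened trails must still meet $C$, so they form a system $\mathcal{P}$ orthogonal to $C$. Let $X$ be the set of vertices from which $b$ is reachable in $H\setminus C$. Then $a\notin X$ and $\In_H(X)\subseteq C$. Every path in $\mathcal{P}$ enters $X$, so $\In_H(X)=C$.
\end{proof}

In particular, the maximum in the definition of $\lambda_D(u,v)$ is attained.

\section{Bubbles and safe subdigraphs}\label{sec: bubbles}

In this section $D$ is an arbitrary rooted digraph and $H\subseteq D$. The notions and lemmas below are edge analogues of tools from \cite{jooflame}. We include their proofs.

Let $v\in X\subseteq V$. We call $X$ a \emph{$v$-bubble} of $H$ if there is a path-system $\mathcal{P}$ in $H$ whose paths end at $v$ and which satisfies $E^-(\mathcal{P})=\In_H(X)$. Such a $\mathcal{P}$ is a \emph{fan} of the $v$-bubble $X$. For instance, $\{v\}$ is always a $v$-bubble. Since every edge entering $X$ is the first edge of a path of the fan, we have:

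\begin{obs}\label{obs: fan}
Let $\mathcal{P}$ be a fan of the $v$-bubble $X$ in $H$.
\begin{enumerate}[label=(\roman*)]
\item The head of every edge in $E(\mathcal{P})$ is in $X$.
\item The tail of every edge in $\In_H(v)\setminus E^+(\mathcal{P})$ is in $X$.
\item If $E(\mathcal{P})\subseteq G\subseteq H$, then $\mathcal{P}$ is a fan of $X$ in $G$ as well.
\end{enumerate}
\end{obs}

\begin{lem}\label{lem: union}
Let $\xi>0$ be an ordinal and let $X_\alpha$ be a $v_\alpha$-bubble of $H$ for $\alpha<\xi$. If $v_\alpha\in\bigcup_{\beta<\alpha}X_\beta$ whenever $\alpha>0$, then $X:=\bigcup_{\alpha<\xi}X_\alpha$ is a $v_0$-bubble of $H$.
\end{lem}

\begin{proof}
Fix a fan $\mathcal{P}_\alpha$ of each $X_\alpha$. The \emph{level} of $x\in X$ is the least $\alpha$ with $x\in X_\alpha$. Let $e\in\In_H(X)$ and let $\alpha$ be the level of its head. Then $e$ is the first edge of a path in $\mathcal{P}_\alpha$. If $\alpha=0$, follow this path to $v_0$. Otherwise follow it until it first reaches a vertex of some level $\beta<\alpha$, which happens at $v_\alpha$ at the latest. The edge just traversed enters $X_\beta$, so it is the first edge of a path in $\mathcal{P}_\beta$. Continue along that path by the same rule. The levels decrease at each switch, so we obtain a finite path $P_e$ that starts with $e$, stays in $X$ afterwards and ends at $v_0$.

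Suppose that $f,g$ are consecutive edges of some $P_e$ and their common vertex has level $\gamma$. Then $f,g$ are consecutive on a path in $\mathcal{P}_\gamma$, so $g$ determines $f$. An edge of $\In_H(X)$ can occur only as a first edge. Hence, if $P_e$ and $P_{e'}$ share an edge, tracing them backwards gives $e=e'$. The paths $P_e$ therefore form a fan of $X$.
\end{proof}

It follows that the union of any nonempty family of $v$-bubbles is a $v$-bubble. In particular there is a largest one, which we denote by $B_H(v)$. The case $\xi=2$ gives
\begin{equation}\label{eq: nested}
w\in B_H(v)\ \Longrightarrow\ B_H(w)\subseteq B_H(v).
\end{equation}

\begin{lem}\label{lem: link}
Let $\mathcal{P}$ be a path-system in $H$ whose paths start outside $B:=B_H(v)$ and end at $v$. Then there is an $r\to v$ system $\mathcal{R}$ in $H$ with $E^+(\mathcal{R})=E^+(\mathcal{P})$. If $\mathcal{P}$ is a fan of $B$, then $\mathcal{R}$ can be chosen orthogonal to $\In_H(B)$.
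\end{lem}

\begin{proof}
Identify the vertices of $B$ and apply Lemma \ref{lem: edge versions}\ref{item: AB}. We obtain a set $X$ with $B\subseteq X\subseteq V$ and a path-system $\mathcal{Q}$ of $r\to B$ paths orthogonal to $\In_H(X)$. Take the terminal segments of these paths that start with the edges in $\In_H(X)$ and prolong them along a fan of $B$. The result is a fan of $X$. Hence $X=B$ by maximality, and so $E^+(\mathcal{Q})=\In_H(B)$.

For $P\in\mathcal{P}$, let $e$ be the last edge of $P$ in $\In_H(B)$. Join the path of $\mathcal{Q}$ that ends with $e$ to the part of $P$ after $e$. The resulting paths form the required system $\mathcal{R}$.
\end{proof}

The next lemma is the point at which the Cantor-Bernstein property is used.

\begin{lem}\label{lem: cover}
If $X$ is a $v$-bubble of $H$ and $I\subseteq\In_H(v)$ is linkable in $H$, then $X$ has a fan $\mathcal{P}$ in $H$ with $E^+(\mathcal{P})\supseteq I$.
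\end{lem}

\begin{proof}
Identify the vertices outside $X$ to a single vertex $a$. Any fan of $X$ becomes an $a\to v$ system $\mathcal{P}_0$. Take an $r\to v$ system whose set of last edges is $I$ and keep each path from its last edge in $\In_H(X)$ onwards. This gives an $a\to v$ system $\mathcal{P}_1$. Now apply Lemma \ref{lem: edge versions}\ref{item: Pym}.
\end{proof}

We call $H$ \emph{safe} (in $D$) if for every $v\in V$ the tail of each edge in $\In_D(v)\setminus H$ lies in $B_H(v)$.

\begin{lem}\label{lem: safe}
If $H$ is safe and $v\in V$, then
\begin{enumerate}[label=(\roman*)]
\item\label{item: closed} $\In_H(B_H(v))=\In_D(B_H(v))$;
\item\label{item: lambda} $\lambda_H(r,v)=\lambda(v)=\left|\In_H(B_H(v))\right|$;
\item\label{item: monotone} $\lambda(w)\leq\lambda(v)$ for every $w\in B_H(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that an edge of $D\setminus H$ has its head $w$ in $B_H(v)$. Its tail lies in $B_H(w)$ by safety, and hence in $B_H(v)$ by \eqref{eq: nested}. This proves \ref{item: closed}. By Lemma \ref{lem: link}, $H$ contains an $r\to v$ system orthogonal to $\In_H(B_H(v))$. By \ref{item: closed}, this edge set meets every path of $D$ from $r$ to a vertex in $B_H(v)$. Both \ref{item: lambda} and \ref{item: monotone} follow.
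\end{proof}

\section{The proof of the main result}\label{sec: main}

Throughout this section $D$ and $F$ satisfy the assumptions of Theorem \ref{thm: edge}. The theorem will be a quick consequence of the following statement.

\begin{prop}\label{prop: main}
There is a safe $L$ with $F\subseteq L\subseteq D$ such that, for every $v\in V$, the $v$-bubble $B_L(v)$ has a fan $\mathcal{P}_v$ in $L$ with $E^+(\mathcal{P}_v)=\In_L(v)$.
\end{prop}

We need two lemmas. The first deals with the vertices of finite connectivity by a maximality argument in the spirit of \cite{calvillo,jooflame}.

\begin{lem}\label{lem: finite}
There is a safe $H_0\supseteq F$ such that $\In_{H_0}(v)=\In_D(v)$ if $\lambda(v)$ is infinite and $\left|\In_{H_0}(v)\right|\leq\lambda(v)$ if $\lambda(v)$ is finite.
\end{lem}

\begin{proof}
Let $F'$ be obtained from $F$ by adding $\In_D(v)$ for every $v$ with $\lambda(v)$ infinite. Consider all $H$ with $F'\subseteq H\subseteq D$ in which $\In_H(v)$ is linkable whenever $\lambda(v)$ is finite. The digraph $F'$ is one of them. For such a $v$ we have $\left|\In_H(v)\right|\leq\lambda(v)$, so these sets stabilise along every chain. By Zorn's lemma there is a maximal such digraph $H_0$.

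To see that $H_0$ is safe, let $e\in\In_D(v)\setminus H_0$. Then $k:=\left|\In_{H_0}(v)\right|$ is finite and $H_0$ contains an $r\to v$ system $\mathcal{P}$ of size $k$. By maximality, $H_0+e$ contains no $r\to v$ system of size $k+1$. Lemma \ref{lem: edge versions}\ref{item: AB} therefore gives a set $X$ with $v\in X\subseteq V$ and $\left|\In_{H_0+e}(X)\right|\leq k$. This edge set must be orthogonal to $\mathcal{P}$. In particular it does not contain $e$, so the tail of $e$ is in $X$. Terminal segments of the paths in $\mathcal{P}$ show that $X$ is a $v$-bubble of $H_0$.
\end{proof}

The second lemma is the heart of the proof. It removes all small obstructions at a vertex using only vertices of lower connectivity.

\begin{lem}\label{lem: small}
Let $u\in V$ be such that $\theta:=\lambda(u)$ is infinite, and let $U:=\{w\in V:\ \lambda(w)<\theta\}$. Given $H\subseteq D$, let $Y$ be the largest $u$-bubble of $H$ contained in $U+u$ and let $\mathcal{F}$ be a fan of $Y$ in $H$. Assume that $G\subseteq H$ is safe and satisfies
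\[ \In_G(u)=E^+(\mathcal{F})\qquad\text{and}\qquad \In_G(w)=\In_H(w)\ \text{ for every } w\in U. \]
Then every $J\subseteq\In_G(u)$ with $\left|J\right|<\theta$ is linkable in $G$.
\end{lem}

\begin{proof}
Note that $Y$ exists by Lemma \ref{lem: union}. Let $G'$ be obtained from $G$ by deleting $\In_G(u)\setminus J$. Put $X:=B_{G'}(u)$ and $C:=\In_{G'}(X)$. The paths of a fan of $X$ in $G'$ end with distinct edges of $J$, so $\left|C\right|\leq\left|J\right|$.

We claim that $X\subseteq U+u$. Let $w\in X-u$. Since $G$ is safe, it contains an $r\to w$ system of size $\lambda(w)$. At most $\mu(u)$ paths of this system go through $u$. Each of the others lies in $G'$ and therefore contains an edge of $C$. Thus
\[ \lambda(w)\leq\mu(u)+\left|J\right|<\theta, \]
as claimed.

The vertices of $X-u$ consequently have the same ingoing edges in $G'$ as in $H$. Hence every edge in $\In_H(X)\setminus C$ has head $u$ and does not belong to $G'$. Adding these edges as one-edge paths to a fan of $X$ in $G'$ gives a fan of $X$ in $H$. By the maximality of $Y$ we conclude that $X\subseteq Y$.

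Let $\mathcal{F}_J$ consist of the paths in $\mathcal{F}$ whose last edge is in $J$. All their other edges have heads in $U$, so they lie in $G'$. They start outside $Y$, and hence outside $X=B_{G'}(u)$. By Lemma \ref{lem: link} applied in $G'$, the set $E^+(\mathcal{F}_J)=J$ is linkable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: main}]
Starting with the digraph $H_0$ of Lemma \ref{lem: finite}, we delete edges by transfinite recursion and take intersections at limits. To \emph{settle} a vertex $v$ when the current digraph is $G$ means to put $B_v:=B_G(v)$, choose a fan $\mathcal{P}_v$ of $B_v$ in $G$, declare the edges of $\mathcal{P}_v$ \emph{frozen}, and delete $\In_G(v)\setminus E^+(\mathcal{P}_v)$. Every vertex will be settled exactly once, and the following conditions will be maintained:
\begin{enumerate}[label=(\arabic*)]
\item\label{inv: frozen} no frozen edge and no edge of $F$ is deleted;
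\item\label{inv: safe} the current digraph is safe.
\end{enumerate}

Suppose that $v$ is settled in a safe digraph. By safety and Observation \ref{obs: fan}, the tail of every edge in $\In_D(v)\setminus E^+(\mathcal{P}_v)$ is in $B_v$. As long as \ref{inv: frozen} holds, $v$ loses no further ingoing edge and $B_v$ remains a $v$-bubble with fan $\mathcal{P}_v$. Thus, at successor and limit steps alike, \ref{inv: safe} needs to be checked only at unsettled vertices. Furthermore, Observation \ref{obs: fan} and Lemma \ref{lem: safe} give
\begin{equation}\label{eq: heads}
\left|\mathcal{P}_v\right|=\lambda(v),\quad\text{and}\quad \lambda(w)\leq\lambda(v)\ \text{ for the head $w$ of each edge of }\mathcal{P}_v.
\end{equation}

First we settle, in $H_0$, all vertices $v$ for which $\lambda(v)$ is finite. No edge is deleted, because $\left|\In_{H_0}(v)\right|\leq\lambda(v)=\left|\mathcal{P}_v\right|$.

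We then go through the infinite values $\theta$ of $\lambda$ in increasing order. Let
\[ U:=\{v\in V:\ \lambda(v)<\theta\}\qquad\text{and}\qquad W:=\{v\in V:\ \lambda(v)=\theta\}. \]
At the beginning of stage $\theta$, exactly the vertices in $U$ are settled and no other vertex has lost an ingoing edge. The current digraph $H$ is therefore safe, and by \eqref{eq: heads} every frozen edge has its head in $U$. During the stage we delete only edges with heads in $W$. It has two parts.

\medskip\noindent\emph{Trimming.}
For $u\in W$, let $Y_u$ be the largest $u$-bubble of $H$ contained in $U+u$. Since $F\subseteq H$ is an edge-flame, Lemma \ref{lem: cover} provides a fan $\mathcal{F}_u$ of $Y_u$ in $H$ with $E^+(\mathcal{F}_u)\supseteq\In_F(u)$. We delete $\In_H(u)\setminus E^+(\mathcal{F}_u)$ for all $u\in W$ simultaneously. This respects \ref{inv: frozen}. The edges of the fans $\mathcal{F}_u$ are not declared frozen.

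The edges deleted at $u$ have their tails in $Y_u$. All edges of $\mathcal{F}_u$ have their heads in $U+u$, so none of them is deleted before $u$ is settled. Until then $Y_u$ remains a $u$-bubble and witnesses safety at $u$. It follows that \ref{inv: safe} holds throughout the stage, provided that we respect \ref{inv: frozen}.

\medskip\noindent\emph{Settling.}
The set $W$ may have more than $\theta$ elements, so we settle it in a transfinite sequence of \emph{rounds}, each of length $\theta$. At the start of every round the head of each frozen edge will be settled. This is true for the first round and is preserved at limits.

Fix pairwise disjoint sets $K_\alpha\subseteq\{\beta:\ \alpha<\beta<\theta\}$ of size $\theta$ for $\alpha<\theta$. In step $0$ of a round we settle an arbitrary unsettled vertex of $W$. Whenever a vertex $v$ is settled in a step $\alpha$, the unsettled heads of the edges of $\mathcal{P}_v$ form a subset of $W$ of size at most $\theta$, by \eqref{eq: heads}. We assign them injectively to steps in $K_\alpha$. In a step $\beta>0$ we settle the vertex assigned to $\beta$ in this round, if there is one and it is still unsettled. Otherwise we do nothing. At the end of the round the head of each frozen edge is again settled.

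It remains to choose the fans so that \ref{inv: frozen} is respected. Suppose that $u$ is to be settled in step $\beta$ of some round, and let $G$ be the current digraph. Let $J\subseteq\In_G(u)$ consist of $\In_F(u)$ and the frozen edges with head $u$. Since $u$ was unsettled at the start of the round, the latter belong to fans chosen in earlier steps of this round. Such a fan $\mathcal{P}_v$ has at most $\lambda_D(u,v)\leq\mu(u)$ edges with head $u$, because the paths containing them continue from $u$ to $v$. Therefore
\[ \left|J\right|\leq\left|\In_F(u)\right|+\left|\beta\right|\cdot\mu(u)<\theta. \]
The last inequality is valid for every infinite $\theta$, regular or singular, as each of the three cardinals involved is smaller than $\theta$.

Lemma \ref{lem: small}, applied with $H$, $Y_u$, $\mathcal{F}_u$ and $G$, shows that $J$ is linkable in $G$. By Lemma \ref{lem: cover}, $B_G(u)$ has a fan $\mathcal{P}_u$ with $E^+(\mathcal{P}_u)\supseteq J$. We settle $u$ with this fan, and \ref{inv: frozen} is preserved. Every round settles a new vertex, so $W$ is eventually exhausted and the stage is complete.

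\medskip
Let $L$ be the digraph that remains after all stages. It contains $F$ and is safe. For each $v\in V$, the set $B_v$ is a $v$-bubble of $L$ with fan $\mathcal{P}_v$, and $\In_L(v)=E^+(\mathcal{P}_v)$. We finish by showing that $B_v=B_L(v)$. Clearly $B_v\subseteq B_L(v)$. Let $G$ be the digraph in which $v$ was settled. Since $L\subseteq G\subseteq D$, Lemma \ref{lem: safe}\ref{item: closed} gives
\[ \In_G(B_L(v))=\In_L(B_L(v)). \]
Hence $B_L(v)$ is a $v$-bubble of $G$, and so $B_L(v)\subseteq B_G(v)=B_v$.
\end{proof}

\edgeflame*

\begin{proof}
Take $L$ as in Proposition \ref{prop: main} and let $v\in V$. Lemma \ref{lem: link}, applied to the fan $\mathcal{P}_v$, gives an $r\to v$ system in $L$ that covers $\In_L(v)$ and is orthogonal to $\In_L(B_L(v))$. By Lemma \ref{lem: safe}\ref{item: closed}, this edge set equals $\In_D(B_L(v))$ and thus meets every $r\to v$ path of $D$.
\end{proof}

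\section{Applications}\label{sec: appl}

\subsection{Large vertex-flames}

\vertexflame*

\begin{proof}
We may assume that every vertex is reachable from $r$, since the others can be left isolated. Construct $D'$ by splitting each $v\in V$ into two vertices $v^-$ and $v^+$ joined by an edge $v^-v^+$. Put $r^+:=r$ and replace each edge from $u$ to $v$ by an edge from $u^+$ to $v^-$. The $r\to v$ paths of $D$ correspond bijectively to the $r\to v^-$ paths of $D'$, and internally disjoint systems correspond to edge-disjoint ones.

In $D'$ we have $\mu(v^-)\leq 1$ and $\lambda(v^+)=1$ for every $v\in V$. The assumptions of Theorem \ref{thm: edge} therefore hold for $D'$ and the edgeless flame. Let $L'$ be the large edge-flame provided by Proposition \ref{prop: main}. Let $L$ consist of the edges of $D$ whose copies are in $L'$.

For $v\in V$, the digraph $L'$ contains an $r\to v^-$ system that covers $\In_{L'}(v^-)$ and is orthogonal to a set $C$ meeting every $r\to v^-$ path of $D'$. It corresponds to a system of internally disjoint $r\to v$ paths in $L$ covering $\In_L(v)$. The edges in $C$ correspond to a choice of an edge or an internal vertex from each of these paths, and every $r\to v$ path of $D$ contains a chosen element. Thus $L$ is a large vertex-flame.
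\end{proof}

The same proof extends a given vertex-flame $F$ to a large one, provided that $\left|\In_F(v)\right|<\kappa_D(r,v)$ whenever $\kappa_D(r,v)$ is infinite. Indeed, the copies of the edges of $F$, together with the edges $v^-v^+$ for which $\In_F(v)\neq\varnothing$, form an edge-flame in $D'$ to which Proposition \ref{prop: main} applies. In particular, every vertex-flame with finite in-degrees extends to a large one.

\subsection{Sets of targets}

\targets*

\begin{proof}
We may again assume that every vertex is reachable from $r$. Take $D'$, $L'$ and $L$ from the previous proof, and let $T\subseteq V$. Form $D''$ and $L''$ by adding a new vertex $t$ and the edges $v^+t$ for $v\in T$ to $D'$ and $L'$, respectively. All new edges have head $t$, so every bubble of $L'$ is a bubble of $L''$. Since $L'$ is safe in $D'$, it follows that $L''$ is safe in $D''$. By Lemmas \ref{lem: link} and \ref{lem: safe}, $L''$ contains an $r\to t$ system orthogonal to $C:=\In_{D''}(B_{L''}(t))$.

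This system corresponds to paths in $L$ that start at $r$, end in $T$ and are disjoint apart from $r$. Replace each edge of $C$, which has the form $u^+v^-$, $v^-v^+$ or $v^+t$, by the vertex $v$. We obtain one vertex other than $r$ from each path, and every $r\to T$ path of $D$ contains one of these vertices. Finally, shorten each path so that it ends at its first vertex in $T$. The shortened path must contain a chosen vertex, which by disjointness is the one chosen from it.
\end{proof}

\end{document}
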